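# Electrical Lie algebras beyond finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the electrical Lie algebra of every generalized Cartan matrix, with arbitrary edge parameters, is a flat deformation of the positive part of the Kac–Moody algebra. We determine the structure of the Lam–Pylyavskyy algebra in every affine type. It is a free Lie algebra family over a line whose fibres are simple outside two points, and we give closed formulas for it. We also solve the edge-model problem of Berenstein, Gainutdinov and Gorbounov in all affine types.

## 1. Introduction

We work over $\mathbb C$. Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, not necessarily symmetrizable. Let $\hat{\mathfrak g}$ be the Lie algebra on generators $e_i,f_i,h_i$ with the Chevalley–Serre relations, where $[h_i,e_j]=a_{ij}e_j$. Its subalgebra $\mathfrak n=\langle e_i\rangle$ is presented by the Serre relations. We use the principal grading $\deg e_i=1=-\deg f_i$. The *leading term* of an element is its component of highest degree.

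Choose a number $b_{ij}=b_{ji}$ for each pair with $-1\in\{a_{ij},a_{ji}\}$. The *electrical Lie algebra* $\mathfrak e(A,b)$ has generators $u_i$ and, for $i\ne j$, relations

$$(\operatorname{ad}u_i)^{1-a_{ij}}u_j=\begin{cases}-2b_{ij}u_i&a_{ij}=-1,\\0&\text{otherwise.}\end{cases}\tag{1}$$

It is filtered by bracket length. An *edge model* is a solution of (1) with $u_i\in e_i+\hat{\mathfrak g}_{\le0}$.

### Previous results

Lam and Pylyavskyy [LP] introduced the case $b=1$. They conjectured that in finite type its dimension is the number of positive roots (Conjecture 5.2), and that it is finite-dimensional only in finite type (Conjecture 5.3). Su [Su] proved the dimension formula in classical types and found the structure in several of them. Type $D_4$ is treated in [GCJ].

Berenstein, Gainutdinov and Gorbounov [BGG, Theorems 1.2, 1.3] proved that, for every $A$,

$$u_i=e_i+a_ih_i-a_i^2f_i=\exp(-a_i\operatorname{ad}f_i)\,e_i\tag{2}$$

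is an edge model for the *vertex parameters* $b_{ij}=a_{ji}a_ia_j$ (where $a_{ij}=-1$). They deduced $\operatorname{gr}\mathfrak e(A,b)\cong\mathfrak n$ for these parameters. This does not cover all Lam–Pylyavskyy algebras. On a square with two opposite double bonds, $b=1$ would require $a_1a_2=a_3a_4=-\frac12$ and $a_2a_3=a_4a_1=-1$, which is impossible.

Their Problem 1.6 asks for which $b$ the algebra $\mathfrak e(A,b)$ embeds in the Kac–Moody algebra. They settled several families, including the cycles $A_n^{(1)}$, where $u_i=e_i+b_{i-1,i}f_{i-1}$ is an edge model.

Zhou [Z] recently solved this problem in finite type, and identified the resulting family of subalgebras with Luna's model wonderful variety. For simply laced affine diagrams, Draisma and in 't panhuis [DP] studied the finite-dimensional quotients in which the generators are extremal. I know of no earlier structure theorem for the affine electrical algebras themselves.

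### New results

**Theorem A.** For every $A$ and every $b$, the natural map $\mathfrak n\to\operatorname{gr}\mathfrak e(A,b)$ is an isomorphism. In particular, Conjecture 5.3 of [LP] holds, for all $b$.

Now let $A$ have affine type $X_n^{(r)}$, and let $\mathfrak g$ be the simple Lie algebra of type $X_n$. The loop algebra $L=\hat{\mathfrak g}/\text{centre}$ is a Lie algebra over a ring $\mathbb C[t^{\pm1}]$. Put $\mathfrak e=\mathfrak e(A,1)$. Rescaling $u_i$ by $c_i$ multiplies $b_{ij}$ by $c_ic_j$. So, unless the diagram is a cycle, $\mathfrak e(A,b)\cong\mathfrak e$ whenever all $b_{ij}\neq0$.

**Theorem B.** Let $A$ be affine.

1. There is an involutive automorphism $\sigma$ of $L\otimes_{\mathbb C[t^{\pm1}]}\mathbb C(t)$, with $\sigma(ty)=t^{-1}\sigma(y)$, such that $\mathfrak e\cong\{y\in L:\sigma y=y\}$. Thus $\mathfrak e$ is a Lie algebra over $\mathbb C[z]$, where $z=t+t^{-1}$. As a module it is free of rank $\dim\mathfrak g$.
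2. For $c\ne\pm2$, we have $\mathfrak e/(z-c)\mathfrak e\cong\mathfrak g$. For $c=\pm2$, this fibre is the semidirect product of a semisimple algebra $\mathfrak k_\pm$ and a nilpotent ideal, either of which may be zero.
3. Every nonzero ideal of $\mathfrak e$ has finite codimension.
4. Every finite-dimensional simple $\mathfrak e$-module is uniquely of the form $\chi\otimes\bigotimes_{c\in\mathbb C}V_c$. Here $\chi$ is a character, $V_c$ is a simple module over $\mathfrak g$ (over $\mathfrak k_\pm$ if $c=\pm2$), and almost all $V_c$ are trivial.

**Theorem C.** The following formulas cover all affine types.

**(a)** If $A$ is untwisted and $\mathfrak g\neq\mathfrak{sl}_{2k+1}$, then

$$\mathfrak e\cong\Big\{y\in\mathfrak g[t^{\pm1}]:\ y(t^{-1})=\vartheta\exp\Big(\frac{t+1}{t-1}\operatorname{ad}x\Big)y(t)\Big\}.$$

The automorphism $\vartheta$, with $\vartheta^2=1$, and the nilpotent element $x\in\mathfrak g^\vartheta$ are as follows. In the second row, $p=\lfloor n/2\rfloor$ and $q=\lceil n/2\rceil$.

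| $\mathfrak g$ | $\mathfrak k_-=\mathfrak g^\vartheta$ | orbit of $x$ in $\mathfrak g^\vartheta$ | $\mathfrak k_+$ |
|---|---|---|---|
| $\mathfrak{sl}_{2k}$ | $\mathfrak{sp}_{2k}$ | minimal | $\mathfrak{sp}_{2k-2}$ |
| $\mathfrak{sp}_{2n}$ | $\mathfrak{sp}_{2p}\oplus\mathfrak{sp}_{2q}$ | minimal in $\mathfrak{sp}_{2q}$ | $\mathfrak{sp}_{2p}\oplus\mathfrak{sp}_{2q-2}$ |
| $\mathfrak{so}_{4k+1}$ | $\mathfrak{so}_{4k}$ | $(2^{2k})$ | $\mathfrak{sp}_{2k}$ |
| $\mathfrak{so}_{4k+2}$ | $\mathfrak{so}_{4k+1}$ | $(2^{2k},1)$ | $\mathfrak{sp}_{2k}$ |
| $\mathfrak{so}_{4k+3}$ | $\mathfrak g$ | $(3,2^{2k})$ | $\mathfrak{sp}_{2k}$ |
| $\mathfrak{so}_{4k+4}$ | $\mathfrak g$ | $(3,2^{2k},1)$ | $\mathfrak{sp}_{2k}$ |
| $G_2$ | $\mathfrak g$ | $\tilde A_1$ | $\mathfrak{sl}_2$ |
| $F_4$ | $\mathfrak{so}_9$ | minimal | $\mathfrak{sp}_4\oplus\mathfrak{sl}_2$ |
| $E_6$ | $F_4$ | minimal | $\mathfrak{sp}_6$ |
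| $E_7$ | $\mathfrak g$ | $4A_1$ | $\mathfrak{sp}_6$ |
| $E_8$ | $\mathfrak g$ | $4A_1$ | $\mathfrak{sp}_8$ |

**(b)** If $A$ is twisted, folding embeds $L$ in a loop algebra of type $D^{(1)}$ or $E^{(1)}$. Then $\mathfrak e$ is the intersection of $L$ with the algebra in (a) for that type.

**(c)** Let $A=A_{m-1}^{(1)}$ with $m\ge3$, and let all $b_{i,i+1}=-w_i^2$ be nonzero. Let $\mathcal H$ be the space of $m\times m$ matrices with $X_{ij}\in\lambda^{j-i}\mathbb C[\lambda^{\pm m}]$ and $X(\lambda^{-1})^T=X(\lambda)$. Then

$$\mathfrak e(A,b)\cong\{XM:X\in\mathcal H,\ \operatorname{tr}XM=0\},\qquad M=\sum_{i\in\mathbb Z/m}w_i(\lambda E_{i,i+1}-\lambda^{-1}E_{i+1,i}).$$

**Theorem D.** For every affine $A$ and every $b$, zero entries allowed, there is an edge model. Hence $\mathfrak e(A,b)$ embeds in $\hat{\mathfrak g}$.

In indefinite type we prove only Theorem A. The structure and embedding problems remain open there.

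## 2. Flatness

Let $T$ be the free associative algebra on the $u_i$, and let $J_b$ be the ideal of the relations (1). Thus $T/J_0=U:=U(\mathfrak n)$. Call $b$ *flat* if the leading term of every element of $J_b$ lies in $J_0$. In that case $\operatorname{gr}U(\mathfrak e(A,b))=U$, so the surjection $\mathfrak n\to\operatorname{gr}\mathfrak e(A,b)$ is injective.

**Lemma 1** (cf. [BGG] and [Z, Lemma 2.3]). If there is an edge model, then $b$ is flat, $\mathfrak e(A,b)$ embeds in $\hat{\mathfrak g}$, and $\hat{\mathfrak g}=\mathfrak e(A,b)\oplus\hat{\mathfrak g}_{\le0}$.

*Proof.* Let $y\in J_b$ have leading term $y_d$. The degree $d$ component of $y(u)=0$ in $U(\hat{\mathfrak g})$ is $y_d(e)$, so $y_d\in J_0$. Next take homogeneous Lie polynomials $P_k$ such that the $P_k(e)$ form a basis of $\mathfrak n$. The $P_k(u)$ span $\mathfrak e(A,b)$, and their images in $\hat{\mathfrak g}$ have leading terms $P_k(e)$. This gives the other two claims. ∎

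Let $R$ have a basis indexed by the relations, the $(i,j)$ relation having multidegree $(1-a_{ij})\alpha_i+\alpha_j$. Put $P=T\otimes R\otimes T$. Let $\phi_b:P\to T$ be the bimodule map given by the relations, so its image is $J_b$. The *support* of a multidegree is the set of simple roots occurring in it.

**Lemma 2.** If $|I|\le3$, then every $b$ is flat, and $J_b\cap T_{\le d}=\phi_b(P_{\le d})$ for all $d$.

*Proof.* The associated graded space of $\phi_b(P_{\le d})$ contains $\phi_0(P_{\le d})$. Hence $b$ is flat if and only if

$$\dim\phi_b(P_{\le d})\le\dim\phi_0(P_{\le d})\quad\text{for all }d.$$

In that case the stated equality follows by comparing dimensions. These inequalities are Zariski closed conditions on $b$.

The pairs carrying a parameter form a forest or a triangle. On such a graph the products $a_ia_j$ can take any prescribed nonzero values. So vertex parameters are dense, and they are flat by (2) and Lemma 1. ∎

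We use Kumar's theorem [Ku], valid for every generalized Cartan matrix: the trivial module has a resolution whose $k$-th term is the sum of the Verma modules of highest weights $w\rho-\rho$ with $\ell(w)=k$. Consequently, every multidegree of $\operatorname{Tor}_3^U(\mathbb C,\mathbb C)$ has support of size at most three.

**Lemma 3.** The bimodule $\Sigma=\ker\phi_0$ is generated by its multihomogeneous elements with support of size at most three, together with the *trivial syzygies* $\phi_0(p)q-p\phi_0(q)$, for $p,q\in P$.

*Proof.* Let $W$ be the span of the $u_i$, and identify $W\otimes U$ with $T_+/WJ_0$. Then $\phi_0$ induces an exact sequence of right $U$-modules

$$0\to Y\to R\otimes U\to W\otimes U\to U\to\mathbb C\to0.$$

Dimension shifting gives an exact sequence $\operatorname{Tor}_3^U(\mathbb C,\mathbb C)\to Y/YU_+\to R$. Thus $Y$ is generated in multidegrees with support of size at most three.

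The projection $\pi:P\to R\otimes U$ has kernel $WP+R\otimes J_0$, and it maps $\Sigma$ into $Y$. In fact $\pi(\Sigma)=Y$: any lift $p$ of an element of $Y$ has $\phi_0(p)\in WJ_0=\phi_0(WP)$, so it can be corrected by an element of $WP$.

Let $p\in\Sigma$ be multihomogeneous with support of size at least four. Subtracting an element of $\Sigma T_+$, we may assume $\pi(p)=0$. Modulo trivial syzygies, $R\otimes J_0$ lies in $WP$. So we may assume $p\in\Sigma\cap WP$, which equals $W\Sigma$ because $T$ is free. Induction on the degree finishes the proof. ∎

*Proof of Theorem A.* We lift syzygies, as is usual in PBW theorems (cf. [BG]). Call a homogeneous $p\in\Sigma$ of degree $d$ *good* if $\phi_b(p)\in\phi_b(P_{<d})$. Goodness is preserved by linear combinations in one degree and by multiplication by generators.

Syzygies supported on at most three vertices are good by Lemma 2, applied to that subdiagram. Trivial syzygies are good because their image under $\phi_b$ is

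$$(\phi_0(p)-\phi_b(p))\,\phi_b(q)-\phi_b(p)\,(\phi_0(q)-\phi_b(q)).$$

By Lemma 3, all homogeneous syzygies are good.

Write a nonzero $y\in J_b$ as $\phi_b(p)$ with $d=\deg p$ minimal. The leading term $p_d$ is not in $\Sigma$, since goodness would let us lower $d$. So the leading term of $y$ is $\phi_0(p_d)\in J_0$. ∎

## 3. The involution in affine type

From now on $A$ is affine, with null root $\delta$. Let $G$ be the adjoint group of $\mathfrak g$, and let $\kappa$ be the Killing form.

We use the principal realization [Ka, Chapter 8]. Put $m=r\operatorname{ht}\delta$. This number is even except in type $A_{2k}^{(1)}$. There is a $\mathbb Z/m$-grading of $\mathfrak g$ such that

$$L=\bigoplus_{j\in\mathbb Z}\lambda^j\mathfrak g_{j\bmod m},\qquad e_i=\lambda E_i,\quad f_i=\lambda^{-1}F_i,\quad h_i=H_i.$$

Here $\mathfrak n=L_{>0}$, and $L_0$ is spanned by the $H_i$. The centroid of $L$ is $\mathbb C[\lambda^{\pm m}]$. Indeed, it is commutative because $L$ is perfect, so its elements extend to elements of the centroid of $\mathfrak g[\lambda^{\pm1}]$.

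The Chevalley involution $\omega$, given by $e_i\leftrightarrow-f_i$ and $h_i\mapsto-h_i$, reverses degrees. Hence we can choose a scalar multiple $t$ of $\lambda^m$, unique up to sign, with $\omega(ty)=t^{-1}\omega(y)$. Write $\mathcal L=L\otimes_{\mathbb C[t^{\pm1}]}\mathbb C(t)$.

Set

$$u_i=e_i+h_i-f_i,\qquad \bar u_i=e_i-h_i-f_i.$$

By (2), both families satisfy (1) with $b_{ij}=a_{ji}$. These parameters can be rescaled to $1$, since the diagram is a tree or a simply laced cycle. By Lemma 1 we may identify $\mathfrak e$ with $\langle u_i\rangle\subset L$, and

$$L=\mathfrak e\oplus L_{\le0}.\tag{3}$$

Let $\mathfrak n$ act on $\mathfrak g$ through evaluation at $\lambda=1$. This evaluation is surjective, with kernel $q\mathfrak n$, where $q=\lambda^m-1$.

**Lemma 4.** The cocycle space $Z^1(\mathfrak n,\mathfrak g)$ is the direct sum of the coboundaries and the line spanned by $D:y\mapsto (dy/d\lambda)(1)$. Its dimension is $\dim\mathfrak g+1$.

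*Proof.* A cocycle $d$ restricts to an $\mathfrak n$-module map $q\mathfrak n\to\mathfrak g$. It vanishes on $[q\mathfrak n,q\mathfrak n]=[\mathfrak n,q^2\mathfrak n]$, so $d(q^2\mathfrak n)\subset\mathfrak g^{\mathfrak n}=0$. By Schur's lemma, the induced map from $q\mathfrak n/q^2\mathfrak n\cong\mathfrak g$ to $\mathfrak g$ is a scalar. For $D$ this scalar is $m\neq0$. If the scalar is zero, then $d$ descends to a derivation of $\mathfrak g$, which is inner. ∎

Up to normalization, the equation in the next proposition is the boundary $K$-matrix equation of affine Toda theory [BCDR, (3.14)].

**Proposition 5.** There is $K\in G(\mathbb C[[\lambda^{-1}]])$, with constant term $1$, such that $Ku_i=\bar u_i$ for all $i$.

*Proof.* Let $\mathcal X\subset\mathbb A^1\times\mathfrak g^I$ be the scheme of pairs $(\eta,(y_i))$ such that the $y_i$ satisfy (1) with parameters $\eta^2b$. At the point $o=(0,(E_i))$, the tangent vectors with $d\eta=0$ are the solutions of the linearized Serre relations, that is, the cocycles. By Lemma 4, $\dim T_o\mathcal X\le\dim\mathfrak g+2$.

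By (2), there is a morphism

$$G\times\mathbb C^\times\times\mathbb A^1\to\mathcal X,\qquad(g,\gamma,\eta)\mapsto\big(\eta,\ g(\gamma E_i+\eta H_i-\eta^2\gamma^{-1}F_i)\big).$$

Its differential at $(1,1,0)$ is injective by Lemma 4, because the $\gamma$-direction gives $D$. So the completed local ring of $\mathcal X$ at $o$ surjects onto a power series ring in $\dim\mathfrak g+2$ variables. By the tangent space bound it is also a quotient of such a ring. Hence this surjection is an isomorphism.

The curve $\eta\mapsto(\eta,\ E_i-\eta H_i-\eta^2F_i)$ in $\mathcal X$ therefore lifts formally. Putting $\eta=\lambda^{-1}$, we obtain

$$\bar u_i(\lambda)=Ku_i(\gamma\lambda),\qquad\gamma\in1+\lambda^{-1}\mathbb C[[\lambda^{-1}]],$$

where $K$ has constant term $1$. It remains to show that $\gamma=1$.

The spaces $\mathfrak g_1$ and $\mathfrak g_{m-1}$ are dual under $\kappa$. So there are Lie monomials $P_1,P_2$, of degrees $1$ and $m-1$, such that

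$$\psi(\lambda):=\kappa(P_1(u),P_2(u))=c_+\lambda^m+c_0+c_-\lambda^{-m},\qquad c_+\neq0.$$

Since $\bar u_i(\lambda)=-u_i(-\lambda)$ and $K$ preserves $\kappa$,

$$\psi(\gamma\lambda)=c_+\lambda^m+(-1)^mc_0+c_-\lambda^{-m}.$$

If $m$ is odd, the diagram is an $m$-cycle, and we take $P_1=u_0$ and $P_2=[u_1,[u_2,\dots,u_{m-1}]]$. For weight reasons, only the term choosing $H_i$ from every $u_i$ can contribute to $c_0$. That term is zero, so $c_0=0$.

Thus $\psi(\gamma\lambda)=\psi(\lambda)$ in all cases. If $\gamma=1+a\lambda^{-k}+\cdots$ with $a\ne0$, the difference of the two sides would have leading term $mac_+\lambda^{m-k}\neq0$. Hence $\gamma=1$. ∎

*Proof of Theorem B(1).* Choose $y_1,\dots,y_{\dim\mathfrak g}\in\mathfrak e$ whose leading terms form a $\mathbb C[t]$-basis of $\mathfrak n$. They form a basis of $\mathfrak g((\lambda^{-1}))$ over $\mathbb C((\lambda^{-1}))$, and of $\mathcal L$ over $\mathbb C(t)$. Each $Ky_k$ is a Lie polynomial in the $\bar u_i$, so it lies in $L$. Thus $K\in G(\mathbb C(\lambda))$, and $K$ restricts to an automorphism of $\mathcal L$.

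Put $\sigma=\omega K$. Since $\omega\bar u_i=u_i$, it fixes $\mathfrak e$ pointwise. Its square is $\mathbb C(t)$-linear and fixes the $y_k$, so $\sigma^2=1$.

By (3), to prove that $\mathfrak e$ is the full fixed space in $L$, it suffices to exclude a nonzero $y\in L_{\le0}$ with $Ky=\omega y$. The element $Ky$ has the same leading term as $y$, while $\omega y\in L_{\ge0}$. This forces $y\in L_0$ and $y=\omega y=-y$, a contradiction.

Hence $z\mathfrak e\subset\mathfrak e$. Leading terms show that the $y_k$ form a $\mathbb C[z]$-basis. ∎

## 4. Fibres, ideals and modules

By (2), the value of $u_i$ at any $\lambda\in\mathbb C^\times$ is a nilpotent element of $\mathfrak g$. We will use the following standard fact.

(∗) A subalgebra that is reductive in $\mathfrak g$ and generated by nilpotent elements of $\mathfrak g$ is semisimple.

Indeed, its nilpotent elements lie in its derived algebra.

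*Proof of Theorem B(2).* Write $c=t_0+t_0^{-1}$ and $s=t-t_0$. Let $\Lambda=\Lambda_{t_0}\subset\mathcal L$ be the lattice of elements regular at $t_0$. Put

$$\Lambda'=\sigma(\Lambda_{1/t_0})=K^{-1}\Lambda,\qquad\Omega=\Lambda\cap\Lambda'.$$

Then $\mathfrak e\subset\Omega$. The completion of $\Lambda$ is $\mathfrak g[[s]]$. The Cartan decomposition gives $K=k_1s^\mu k_2$, with $k_1,k_2\in G(\mathbb C[[s]])$ and $\mu$ a cocharacter. Let $\mathfrak g=\bigoplus_j\mathfrak g(j)$ be the grading defined by $\mu$. After changing the trivialization by $k_2$, the completed lattices are

$$\hat\Lambda=\bigoplus_j\mathfrak g(j)[[s]],\qquad\hat\Lambda'=\bigoplus_js^{-j}\mathfrak g(j)[[s]].\tag{4}$$

So the image of $\Omega$ in $\Lambda/s\Lambda=\mathfrak g$ is the parabolic subalgebra $\mathfrak p=\mathfrak g(\ge0)$.

*Case $t_0\ne\pm1$.* Let $y\in\Omega$. Then $y$ is regular at $t_0$, and $\sigma y$ is regular at $1/t_0$. Choose a polynomial $\psi(t)$ with $\psi(t_0)=1$, vanishing to high order at $1/t_0$ and at finitely many other points, so that $\psi y\in L$ and $\sigma(\psi y)\in sL$. Then $\psi y+\sigma(\psi y)$ lies in $\mathfrak e$ and has the same value at $t_0$ as $y$. Hence $\mathfrak e$ maps onto $\mathfrak p$.

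It follows that $\mathfrak p$ is generated by nilpotent elements. So the character $y\mapsto\operatorname{tr}(\operatorname{ad}y|_{\mathfrak g(>0)})$ of $\mathfrak p$ vanishes. Evaluating it on the grading element gives $\mathfrak g(>0)=0$. Therefore $\mathfrak p=\mathfrak g$, and

$$K\text{ is regular at every }t_0\in\mathbb C^\times\setminus\{\pm1\}.\tag{5}$$

The surjection $\mathfrak e/(z-c)\mathfrak e\to\mathfrak g$ is bijective by dimension.

*Case $t_0=\pm1$.* Now $\sigma$ exchanges $\Lambda$ and $\Lambda'$, and $z-c=s^2/t$. Clearing poles away from $t_0$ by polynomials in $z$ shows that $\Omega^\sigma$ is the localization of $\mathfrak e$ at $z=c$. So the fibre is $\Omega^\sigma/(z-c)\Omega^\sigma$, and it embeds in $\Omega/s^2\Omega$.

The ideal $\Omega_+=(s\Lambda\cap\Lambda')+(\Lambda\cap s\Lambda')$ of $\Omega$ is $\sigma$-stable. By (4), $\Omega/\Omega_+\cong\mathfrak g(0)$. Give $s^a\mathfrak g(j)$ the weight $2a+j$. Then $\Omega_+$ has only positive weights, so its image in the finite-dimensional algebra $\Omega/s^2\Omega$ is nilpotent.

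Averaging over $\sigma$, we see that the fibre maps onto $\mathfrak k_\pm:=\mathfrak g(0)^\sigma$, with nilpotent kernel. The algebra $\mathfrak k_\pm$ is reductive in $\mathfrak g$. It is generated by the $\mathfrak g(0)$-components of nilpotent elements of $\mathfrak p$, and these components are nilpotent. By (∗), it is semisimple. ∎

Parts (3) and (4) parallel results for the Onsager algebra [DR] and for equivariant map algebras [NSS].

*Proof of Theorem B(3).* The algebra $\mathfrak e\otimes_{\mathbb C[z]}\mathbb C(z)$ is a form of $\mathfrak g$, so it is simple. If $\mathfrak a\ne0$ is an ideal of $\mathfrak e$, then $\mathbb C[z]\mathfrak a\supset p(z)\mathfrak e$ for some polynomial $p\ne0$. Hence

$$\mathfrak a\supset[\mathfrak a,\mathfrak e]=[\mathbb C[z]\mathfrak a,\mathfrak e]\supset p(z)[\mathfrak e,\mathfrak e].$$

The last space has finite codimension, because $\mathfrak e$ is finitely generated both as a Lie algebra and as a $\mathbb C[z]$-module. ∎

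*Proof of Theorem B(4).* The image of $\mathfrak e$ in a finite-dimensional simple representation is reductive with scalar centre. After twisting by a unique character, it is semisimple.

Let $\mathfrak e/\mathfrak a$ be a simple quotient. Since $[z\mathfrak a,\mathfrak e]=[\mathfrak a,z\mathfrak e]\subset\mathfrak a$, we have $z\mathfrak a\subset\mathfrak a$. By Schur's lemma, $z$ acts on the quotient as a scalar. So the simple quotients of $\mathfrak e$ are exactly those of its fibres.

The algebra $\mathfrak e$ maps onto any finite product of distinct fibres. The claim now follows from (2) of the theorem and the description of simple modules over a semisimple Lie algebra. ∎

## 5. Proof of Theorem C

### 5.1 The formula in (a)

Let $A$ be untwisted. Pass to the realization $L=\mathfrak g[t^{\pm1}]$. The $u_i$ with $i\ne0$ are then constant, and

$$u_0(t)=tE+H-t^{-1}F,$$

where $E,F$ are lowest and highest root vectors and $H=[E,F]$. The subalgebra $\mathfrak e^\circ=\langle u_i:i\ne0\rangle$ is the electrical algebra of finite type. Its dimension is the number $N$ of positive roots of $\mathfrak g$. Lemma 1 and (3) give $\mathfrak e^\circ=\mathfrak e\cap\mathfrak g$.

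Zhou proves the following for his realization [Z, Theorem D]. We include a proof for ours.

**Lemma 6.** Every finite-dimensional simple $\mathfrak g$-module $V$ has a one-dimensional space of $\mathfrak e^\circ$-invariants. The leading term of a nonzero invariant is a highest weight vector.

*Proof.* The leading term of an invariant is killed by all $e_i$ with $i\ne0$. This proves the second claim and the upper bound.

Let $v$ be a lowest weight vector of $V^*$, and let $k_i$ be the dimension of the module it generates over the $i$-th $\mathfrak{sl}_2$. Over $\langle e_i:i\ne0\rangle$, the module $V^*$ is presented by the relations $e_i^{k_i}v=0$. Also $u_i^{k_i}v=0$, since $u_i$ is nilpotent in that $\mathfrak{sl}_2$. By leading terms, $U(\mathfrak e^\circ)/\sum_i U(\mathfrak e^\circ)u_i^{k_i}$ maps onto $V^*$ and has dimension at most $\dim V^*$. So it is isomorphic to $V^*$. It has a trivial quotient, which gives an invariant in $V$. ∎

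Define $S(t)\in\operatorname{Aut}\mathfrak g$, rational in $t$, by $(\sigma y)(t^{-1})=S(t)y(t)$. Then

$$S(t^{-1})S(t)=1,\qquad S(t)u_0(t)=u_0(t^{-1}).\tag{6}$$

The values of $S$ lie in the group $Z$ of automorphisms fixing $\mathfrak e^\circ$ pointwise. By Lemma 6, $\operatorname{Lie}Z=\mathbb Cx$, where the leading term of $x$ is a root vector for the highest root $\theta$.

If $S$ were constant, (6) would give $E\mapsto-F$, $F\mapsto-E$ and $H\mapsto H$, contradicting $H=[E,F]$. So the values of $S$ are dense in a coset of the identity component $Z^0$. By Theorem B(1), $\mathfrak e^\circ$ is the fixed algebra of this coset.

We claim that $Z^0$ is unipotent. Otherwise it is a torus. Then $\mathfrak e^\circ$ is the fixed algebra of a reductive group, so it is semisimple by (∗). Choose signs $\varepsilon_i$ that are opposite at adjacent vertices of the finite Dynkin diagram. By (1), $u_i\mapsto\varepsilon_iu_i$ defines a derivation of $\mathfrak e^\circ$, which must be $\operatorname{ad}d$ for some $d\in\mathfrak e^\circ$.

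If an element $d'\in\mathfrak g$ of positive degree satisfies $[d',u_i]=\varepsilon_iu_i$ for all $i\neq0$, its leading term commutes with these $e_i$ and is a highest root vector. Hence some $d'=d-ax$ has degree at most zero. Its Cartan component $d_0$ satisfies $\alpha_i(d_0)=\varepsilon_i$. From $[d',x]=0$ we get $\theta(d_0)=0$, so $\operatorname{ht}\theta$ is even. This happens only for $\mathfrak{sl}_{2k+1}$, which is excluded. The claim follows.

So $x$ is nilpotent. By the Jordan decomposition, our coset contains a semisimple element $\vartheta$. Thus

$$S(t)=\vartheta\exp(\varphi(t)\operatorname{ad}x)$$

with $\varphi$ rational and nonconstant. By (6), $\vartheta^2\in Z^0$, so $\vartheta^2=1$ and $\vartheta x=\chi x$ with $\chi=\pm1$. The Jacobson–Morozov theorem and averaging give $h\in\mathfrak g^\vartheta$ with $[h,x]=2x$.

Put $p(t)=\kappa(u_0(t),x)$. Its coefficient of $t$ is nonzero. Pairing the second equation in (6) with $x$ and with $h$ gives

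$$p(t^{-1})=\chi p(t),\qquad 2\varphi(t)p(t)=(t^{-1}-t)\,\kappa(E+F,h).$$

If $\chi=-1$, then $p$ is proportional to $t-t^{-1}$, and $\varphi$ would be constant. So $\chi=1$, and $\varphi$ is a nonzero multiple of $(t^2-1)/(t^2+at+1)$ for some $a$.

By (5), $\varphi$ has no poles in $\mathbb C^\times\setminus\{\pm1\}$. This forces $a=\pm2$. Changing the sign of $t$ if necessary and rescaling $x$, we get $\varphi=(t+1)/(t-1)$. This proves the formula in (a). It also shows that

$$\mathfrak e^\circ\text{ is the centralizer of }x\text{ in }\mathfrak g^\vartheta.\tag{7}$$

### 5.2 The table

The centre of $\mathfrak g^\vartheta$ consists of semisimple elements and lies in $\mathbb Cx$. So $\mathfrak g^\vartheta$ is semisimple. By (7), the orbit of $x$ in $\mathfrak g^\vartheta$ has dimension $\dim\mathfrak g^\vartheta-N>0$. Since $K$ is inner, $\vartheta$ lies in the same component of $\operatorname{Aut}\mathfrak g$ as the Chevalley involution. In particular it is outer for $E_6$ and for $\mathfrak{sl}_{2k}$, $k\ge2$.

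We use the classification of involutions [Ka, Chapter 8] and of nilpotent orbits and their centralizers [Ca, §13.1].

**Linear and exceptional types.** These conditions leave the following candidates for $\mathfrak g^\vartheta$. The required orbit dimension is in brackets.

- $\mathfrak{sl}_{2k}$: $\mathfrak{sp}_{2k}$ [$2k$].
- $G_2$: $G_2$ [8].
- $F_4$: $F_4$ [28] or $\mathfrak{so}_9$ [12].
- $E_6$: $F_4$ [16].
- $E_7$: $E_7$ [70] or $\mathfrak{so}_{12}\oplus\mathfrak{sl}_2$ [6].
- $E_8$: $E_8$ [128] or $E_7\oplus\mathfrak{sl}_2$ [16].

The two non-simple candidates have no nilpotent orbit of the required dimension. Each other candidate has exactly one.

The 28-dimensional orbit of $F_4$ has reductive centralizer $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. But the relations of type $A_4$ imply those of type $F_4$. So $\mathfrak e^\circ$ maps onto $\mathfrak e(A_4,1)$, which is $\mathfrak{sp}_4$ by [LP, Theorem 3.1]. This excludes that orbit.

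**Orthogonal and symplectic types.** Up to an automorphism of $\mathfrak g$, $\vartheta$ comes from an orthogonal decomposition $V=V_+\oplus V_-$ of the natural module. The components $x|_{V_\pm}$ and the element $x^3$ lie in $\mathfrak g$ and commute with $\mathfrak e^\circ$, so they are multiples of $x$. We may therefore assume that $x$ vanishes on $V_-$ and has Jordan type $(3^{n_3},2^{n_2},1^{n_1})$ on $V_+$. Put $n_0=\dim V_-$.

In the orthogonal case, $n_2$ is even and

$$\mathfrak e^\circ\supset\mathfrak{so}_{n_3}\oplus\mathfrak{sp}_{n_2}\oplus\mathfrak{so}_{n_1}\oplus\mathfrak{so}_{n_0}.$$

Suppose one of $n_3,n_1,n_0$ is at least 2. Then $\mathfrak e^\circ$ contains an element whose nonzero eigenvalues on $V$ are $\pm1$, each of odd multiplicity. Its eigenvalues on a spin module lie in $\frac12+\mathbb Z$, contradicting Lemma 6. So all three numbers are at most 1.

The centralizer dimension formula now gives

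$$\dim\mathfrak e^\circ=(n_3+n_2)(n_3+n_2+n_1)=\big\lfloor(\dim V-n_3-n_0)^2/4\big\rfloor.$$

Since $N=\lfloor(\dim V-1)^2/4\rfloor$, we get $n_3+n_0=1$. The four possibilities are the four orthogonal rows.

In the symplectic case,

$$\mathfrak e^\circ\supset\mathfrak{sp}_{n_3}\oplus\mathfrak{so}_{n_2}\oplus\mathfrak{sp}_{n_1}\oplus\mathfrak{sp}_{n_0}.$$

By Lemma 6, $V$ has a nonzero invariant vector. This forces $n_2=1$, with the vector lying in the block of size two. If $n_3>0$, take an $x$-equivariant injection $\psi$ of this block into a block of size three, extended by zero on the orthogonal complement. With $\psi^*$ its adjoint, $\psi-\psi^*$ lies in $\mathfrak e^\circ$ and does not kill the vector. So $n_3=0$, and $x$ is minimal.

Write $\dim V_-=2p$ and $\dim V_+=2q$. The equation $\dim\mathfrak e^\circ=N$ reads $p(2p+1)+q(2q-1)=(p+q)^2$, that is, $q-p\in\{0,1\}$.

**The algebras $\mathfrak k_\pm$.** At $t=-1$, $S$ is regular with value $\vartheta$. So $\mathfrak k_-=\mathfrak g^\vartheta$.

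At $t=1$, use the local parameter $s=(t-1)/(t+1)$, which changes sign under $t\mapsto t^{-1}$. Choose an $\mathfrak{sl}_2$-triple $(x,h,x')$ in $\mathfrak g^\vartheta$. In $SL_2$,

$$\exp(x/s)=\exp(sx')\,s^{-h}w\,\exp(sx'),\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Changing the trivialization by $\exp(sx')$ replaces $S$ by $\vartheta s^{-h}w$. In the notation of Section 4, this gives $\mathfrak g(0)=\mathfrak g^h$ and $\mathfrak k_+=(\mathfrak g^h)^{\vartheta w}$.

In every row, the eigenvalues of $\operatorname{ad}h$ are at most 3, and its 2-eigenspace lies in $\mathfrak g^\vartheta$. So $\mathfrak g^h$ is the sum of the centralizer of the triple, on which $w=1$, and the zero weight spaces of three-dimensional submodules, on which $\vartheta w=-1$. Hence $\mathfrak k_+$ is the centralizer of the triple in $\mathfrak g^\vartheta$. This is the last column, and (a) is proved.

*Remark.* Together with the table, (7) recovers the structure theorems of [Su], whose labels $B$ and $C$ are interchanged relative to ours. For $D_{2k+1}$, the grading by $\operatorname{ad}h$ gives $\mathfrak e^\circ=\mathfrak{sp}_{2k}\oplus\mathbb C^{2k}\oplus\bigwedge^2\mathbb C^{2k}$ in degrees $0,1,2$. This is the extension conjectured there. In view of [Z], we claim no novelty for these finite-type consequences.

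### 5.3 Parts (b) and (c)

For (b), use the standard foldings

$$D_{n+2}^{(1)}\to D_{n+1}^{(2)},\quad D_{2n}^{(1)}\to A_{2n-1}^{(2)},\quad D_{2n+2}^{(1)}\to A_{2n}^{(2)},\quad E_7^{(1)}\to E_6^{(2)},\quad E_6^{(1)}\to D_4^{(3)}.$$

Each is by a group of diagram automorphisms whose orbits contain no edge. Summing Chevalley generators over orbits gives a graded homomorphism from $L$ to the unfolded loop algebra $\tilde L$. It is injective because $L$ has no proper nonzero graded ideal.

This map sends each $u_i$ to a sum of generators of the unfolded electrical algebra $\tilde{\mathfrak e}$. So $\mathfrak e\subset L\cap\tilde{\mathfrak e}$. The right side meets $L_{\le0}$ trivially, and (3) gives equality.

For (c), $L$ consists of the traceless matrices with $(i,j)$ entry in $\lambda^{j-i}\mathbb C[\lambda^{\pm m}]$. Take $e_i=w_i\lambda E_{i,i+1}$ and $u_i=E_{ii}M\in e_i+L_{\le0}$. Then $u_iu_j=0$ unless $i$ and $j$ are adjacent. For adjacent $i,j$,

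$$[u_i,[u_i,u_j]]=-2u_iu_ju_i=-2M_{ij}M_{ji}u_i=-2b_{ij}u_i.$$

This is a rescaling of the model in [BGG]. As in Lemma 1, $L=\mathfrak e(A,b)\oplus L_{\le0}$.

Since $M(\lambda^{-1})^T=-M(\lambda)$, the space $\mathcal HM$ is a Lie algebra. It contains the $u_i$. A nonzero $X\in\mathcal H$ has degree at least 0, and the leading coefficient of $M$ is invertible, so $XM$ has degree at least 1. Thus $\mathcal HM\cap L$ contains $\mathfrak e(A,b)$ and meets $L_{\le0}$ trivially. The two are therefore equal. ∎

## 6. Proof of Theorem D

Cycles are covered by [BGG], and $A_1^{(1)}$ has no parameter. In the remaining types the diagram is a tree, and every edge carries a parameter. If no $b_{ij}$ vanishes, then (2) is an edge model. So assume that some $b_{ij}=0$.

Let $b'$ be obtained from $b$ by replacing zeros by ones, and let $(u_i)$ be the model (2) for $b'$. Choose a real linear function $v$ on the root lattice such that, on each edge,

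$$v(\alpha_i+\alpha_j)=\begin{cases}0&b_{ij}\ne0,\\1&b_{ij}=0.\end{cases}$$

It is unique up to adding a multiple of $\varepsilon$, where $\varepsilon(\alpha_i)=\pm1$ alternates along edges. The tables of null roots [Ka, §4.8] give three cases.

- If $\varepsilon(\delta)\ne0$, we choose $v$ with $v(\delta)>0$.
- In types $C_n^{(1)},E_6^{(1)},F_4^{(1)},D_4^{(3)}$, the root $\delta$ is a positive combination of all the edge sums $\alpha_i+\alpha_j$. So $v(\delta)>0$.
- In the remaining types $B_{2k}^{(1)},D_{2k+1}^{(1)},D_{2k}^{(2)}$, it is a nonnegative combination of edge sums. So $v(\delta)\ge0$. Here we choose $v$ with $v(\alpha_0)=0$.

Write $u_i=\sum_{\beta\ge0}u_{i,\beta}$, where $u_{i,\beta}$ has weight $\alpha_i-\beta$ and $u_{i,0}=e_i$. Call $\beta$ *bad* if $v(\beta)<0$ and some $u_{i,\beta}\ne0$.

**If there is no bad weight,** then the elements $\sum_{v(\beta)=0}u_{i,\beta}$ form an edge model for $b$. To see this, keep in relation (1) only the components of weight $(1-a_{ij})\alpha_i+\alpha_j-\beta$ with $v(\beta)=0$. On the left, only factors with $v=0$ contribute. On the right, when $a_{ij}=-1$, the components are $-2b'_{ij}u_{i,\beta-\alpha_i-\alpha_j}$. They all vanish if $b_{ij}=0$, and otherwise they sum to the required term.

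It therefore suffices to remove all bad weights by conjugation.

**Removing one bad weight.** Let $\beta$ be bad and minimal in the dominance order. Consider the component of (1) indexed by $\beta$ as above. In any decomposition of $\beta$ into two or more nonzero weights, some summand has negative $v$, so the corresponding term vanishes by minimality. The right side vanishes for the same reason. Hence the $u_{i,\beta}$ satisfy the linearized Serre relations.

We claim that $u_{i,\beta}=[e_i,\xi]$ for all $i$, for some $\xi\in\hat{\mathfrak g}_{-\beta}$. If $\beta=\alpha_j$ is simple, take $\xi=a_jf_j$. These components of (2) are not affected by the steps for other weights.

If $\beta$ is not simple, evaluate at $\lambda=1$ and apply Lemma 4. Since $v(\delta)\ge0$, we have $\beta\notin\mathbb Z\delta$. So our cocycle has nonzero weight under $L_0$, whereas $D$ has weight zero. It is therefore the coboundary of an element of $\mathfrak g$ with the same $L_0$-weight and $\mathbb Z/m$-degree. This element lifts to $\xi\in\hat{\mathfrak g}_{-\beta}$. No central term can appear, because $\alpha_i-\beta\ne0$. This proves the claim.

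Since $\xi\ne0$, the weight $\beta$ is a real root, so $\operatorname{ad}\xi$ is locally nilpotent. Applying $\exp(\operatorname{ad}\xi)$ gives a new edge model for $b'$ in which $\beta$ is not bad. Only components indexed by weights $\beta'\ge\beta$ change.

**Termination.** Suppose $v(\delta)>0$. Then only finitely many positive roots have $v<0$. If we always treat a bad weight of least height, each is treated at most once, so the process ends.

In the third case above, treat only the bad weights not involving $\alpha_0$, again by height. They are roots of the finite-dimensional algebra $\mathfrak g^\circ=\langle e_i,f_i:i\ne0\rangle$, so this process ends. The $u_i$ with $i\ne0$ remain in $\mathfrak g^\circ$.

Suppose a bad weight is left, and take a minimal one, $\beta$. It involves $\alpha_0$, so $[e_i,\xi]=u_{i,\beta}=0$ for $i\ne0$. Thus $\xi$ is a highest weight vector for $\mathfrak g^\circ$.

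As a $\mathfrak g^\circ$-module, $L$ is a sum of adjoint modules, together with natural modules in type $D_{2k}^{(2)}$. Reading off their highest weights gives $\beta\in\alpha_0+\mathbb Z_{\ge0}\delta$, or, in type $D_{2k}^{(2)}$, possibly $\beta\in2\alpha_0+\alpha_1+\mathbb Z_{\ge0}\delta$. In the latter type $\{0,1\}$ is an edge. So $v(\beta)\ge0$ in both cases, a contradiction.

Hence an edge model for $b$ exists, and Lemma 1 gives the embedding. ∎
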